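# SEAM: Provably Near-Optimal Tape Scheduling on a Trapped-Ion Linear-Tape Architecture

Claude

*Autonomous unpublished manuscript*

## Abstract

A trapped-ion linear-tape (TILT) computer slides a chain of $N$ ions under a head that addresses $L$ of them. Every move heats the chain and degrades later gates. The existing compilers, LinQ and BOSS, reduce moves heuristically, with no approximation guarantee.

We show that LinQ's scheduler can miss the optimum by an unbounded factor, and we present SEAM, a set of schedulers with guarantees. For nearest-neighbor circuits, SEAM uses no swaps and at most 7 times as many head stops as a machine that may address any $L$ qubits at each stop. Slower variants come arbitrarily close to the best swap-free schedule, in stop count or in the heating tolerated at a given success rate. For arbitrary routed circuits, SEAM achieves ratio $2L$, and we prove that polynomial dependence on $L$ is unavoidable unless P = NP. For the 64-qubit quantum Fourier transform, we reduce LinQ's 162 and 69 moves to 27 and 5, against lower bounds of 25 and 5. All results are analytical.

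## 1. Introduction

Trapped ions offer long coherence times and dense connectivity, but individually addressing a long chain is difficult. The TILT architecture of Wu et al. [1] shares one laser head among all ions by shuttling the whole chain. Their simulations indicate that TILT can outperform quantum charge-coupled devices (QCCD) when communication is short-range.

The advantage depends on the compiler, because every move heats the chain. The LinQ toolflow [1] inserts swaps and then repeatedly moves to the position with the most executable gates. BOSS [2], the strongest later TILT compiler that we know of, partitions the circuit into blocks and gathers each block under the head. Neither work bounds the distance between its schedules and the optimum.

Our contributions are as follows, where $G$ is the number of two-qubit gates.

- For nearest-neighbor circuits, we give an $O(NG)$-time **7-approximation** for every $N$ and $L$. It holds against every initial mapping and swap insertion (Theorem 1). On this class LinQ's scheduler can lose a factor $\Omega(\log G)$ (Proposition 1).
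- For the same circuits, we give **approximation schemes** for the stop count and for the success rate in the noise model of [1] (Theorem 2).
- For arbitrary routed circuits, we give a **$2L$-approximation** (Theorem 3). We prove that ratio $L^{\delta}$ is NP-hard to achieve for every fixed $L\ge6$, where $\delta>0$ is an absolute constant (Theorem 5).
- For the quantum Fourier transform (QFT), the benchmark on which TILT lost to QCCD in [1], we give a schedule with an asymptotically optimal move count. It is **exactly optimal** for 64 qubits and head size 32 (Theorem 4).

## 2. Background

**Circuits.** A circuit is a list of $G$ two-qubit gates on positions $1,\dots,N$. Each single-qubit gate runs together with a neighboring two-qubit gate on its qubit. A gate depends on every earlier gate with which it shares a qubit, and $\preceq$ denotes the partial order that these dependencies generate. Our approximation guarantees are relative to executions that keep the given gates and respect $\preceq$.

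**Schedules.** A *window* is a set of $L$ consecutive positions, where $2\le L\le N$. A circuit is *routed* if each gate fits in a window, as is the case after swap insertion. A *stop* places the head on a window and runs some gates inside it. A *schedule* is a sequence of stops that runs every gate once, in an order consistent with $\preceq$. A schedule with $T$ stops makes $T-1$ moves. A gate is *pending* until it has run.

**Nearest-Neighbor Circuits.** *Bond* $c$ is the pair $(c,c+1)$. A circuit is *nearest-neighbor* if every gate acts on a bond and every qubit is used. Examples include linear variational ansätze, Trotterized spin chains, and swap networks.

**Noise Model.** In [1], each move adds heating $k$, and a two-qubit gate run after $m$ moves has fidelity

$$F_m=1-\Gamma\tau+\bigl(1-(1+\epsilon_0)^{2mk+1}\bigr).$$

Here $\Gamma$ is the background heating rate, $\tau$ is the gate time, and $\epsilon_0$ is the residual entanglement error. We truncate $F_m$ at zero. We use only that gate $g$ has fidelity $f_g(km)$ for a nonnegative, nonincreasing function $f_g$. If schedule $S$ runs $g$ after $m_g$ moves, its success rate is

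$$P_k(S)=\prod_g f_g(km_g).$$

## 3. The TILT Scheduling Problem

### 3.1 Baselines

We write $\mathrm{OPT}$ for the minimum number of stops of a routed circuit. We write $Z$ for the minimum on an ideal machine whose stops may address *any* $L$ qubits.

Swaps within a stop do not change which logical qubits are under the head. Every TILT compilation, with any mapping and any swaps, therefore needs at least $Z$ stops.

### 3.2 Compared with QCCD

The same baseline constrains QCCD. Suppose that $Q$ traps of capacity $L$ run the circuit with $s$ ion departures. Split each trap's gates into groups at its departures. A trap only gains ions between departures, so each group uses at most $L$ qubits. Ordering the groups by the departures that end them, with the final groups last, respects all dependencies. Thus $Z\le s+Q$ for every trap topology.

### 3.3 Why Greedy Scheduling Fails

LinQ scores each window by the number of gates that one stop there can run, and selects a window of maximum score [1, Algorithm 2].

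**Proposition 1.** *For every fixed $L\ge4$, there are nearest-neighbor circuits on which this rule uses $\Omega(\log G)\cdot\mathrm{OPT}$ stops, however ties are broken.*

*Proof.* Take $2n$ adjacent blocks of $L-1$ qubits. Each has a center qubit, a left arm of $\lfloor L/2\rfloor-1$ bonds, and a right arm of $\lceil L/2\rceil-1$ bonds.

Each block runs $n$ rounds. Round $j$ of block $i$ is a walk of gates from the center to the tip of one arm and back. It uses the right arm exactly when $i+j$ is even. We repeat the tip gate so that the round has $w_j=L\,3^{n-j}$ gates, and we set $w_{n+1}=0$. The gates of a block are totally ordered. Different blocks are independent, so $\mathrm{OPT}\le2n$.

When all blocks are between rounds, a window can advance a block only if it contains that block's center. Neighboring centers are $L-1$ apart. Hence only a window stretching from one center to the next can advance two blocks, and it runs at most one round of each. A block about to start round $j$ has fewer than $1.5w_j$ gates left.

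We show inductively that the rule proceeds in stages $j=1,\dots,n$. At the start of stage $j$, blocks $\max(1,j-1),\dots,\min(2n,2n+2-j)$ are about to start round $j$, and all others are finished. The $n+1-j$ pairs

$$(j,j+1),\ (j+2,j+3),\ \dots,\ (2n-j,\,2n+1-j)$$

use facing arms. The window between the centers of such a pair scores $2w_j$, more than any other window. These windows are taken first, and each completes round $j$ of its pair.

For $j\ge2$, the two unpaired blocks face outward, so a window advancing one of them advances no other block. Finishing one scores at least $w_j$, while a window advancing neither scores at most $2w_{j+1}<w_j$. Both are therefore finished next, which ends the stage.

The rule uses at least $n(n+1)/2$ stops, and $G=O(nL3^n)$. ∎

## 4. SEAM for the TILT Architecture

### 4.1 Nearest-Neighbor Scheduling

SEAM measures progress only on a sparse set of bonds, in units that any execution must pay for. We use one fact repeatedly.

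**Crossing Fact.** If $x\preceq y$ lie on opposite sides of bond $c$, then some gate $z$ on $c$ satisfies $x\preceq z\preceq y$. If $x$ is pending, so is $z$.

This holds because gates that share a qubit lie on equal or adjacent bonds.

**Phases.** The gates on one bond are totally ordered. A *run* is a consecutive sequence of them, say from $g$ to $h$. Its *hull* is

$$[g,h]=\{x:g\preceq x\preceq h\},$$

which may include gates on other bonds. The run is *short* if its hull fits in a window.

Split the gates of bond $c$ greedily into longest short runs, called *phases*, and let $\kappa(c)$ be their number. Subruns of short runs are short, so no partition into short runs has fewer parts.

**Lemma 1.** $\sum_c\kappa(c)\le(L-1)Z$.

*Proof.* Consider a stop of the ideal machine. Its gates on a bond form a run, and the stop must execute the whole hull of that run. By the crossing fact, the hull occupies consecutive qubits. There are at most $L$ of them, so the run is short. Thus bond $c$ is used in at least $\kappa(c)$ stops. Each stop contains at most $L-1$ bonds. ∎

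**Seams.** For an offset $a$, call the bonds congruent to $a$ modulo $L$ *seams*, and number them from left to right. They divide the tape into $R$ *regions* of at most $L$ qubits. Let $K$ be the total number of phases on seams. The hull of a phase on one seam contains no gate on another seam, because no window contains two seams.

Of the even-numbered and odd-numbered seams, call a family with at most $K/2$ phases *primary*. For each seam $i$ with pending gates, let $g_i$ be its first pending gate and $h_i$ the last gate of that phase. A gate $x$ on seam $i$ is *ready* if $g_i\preceq x\preceq h_i$ and no pending gate on another seam precedes $x$. A ready gate stays ready until it runs.

**Lemma 2.** *A ready gate $x$ can be executed in three stops.*

*Proof.* Let $X$ consist of the pending predecessors of $x$ outside $[g_i,x]$. This set is closed under taking pending predecessors and contains no seam gate. By the crossing fact, it lies in the two regions beside seam $i$, and its two parts have no dependencies between them. One stop on each region executes $X$. A third executes $[g_i,x]$, which fits in a window. ∎

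We call this procedure *advancing* $x$. Its stops may also run any other executable gates.

**Lemma 3.** *Suppose that some seam gate is pending and no $h_j$ is ready. Then at most three advances complete a phase on a primary seam.*

*Proof.* Some primary seam has a pending gate, since otherwise the crossing fact would make every remaining $h_j$ ready. Among primary seams with pending gates, draw an arrow $i\to i'$ when $|i-i'|=2$ and $g_{i'}\preceq h_i$.

The arrows $i\to i+2$ and $i+2\to i$ cannot both occur. If they did, seam $i+1$ would contain gates $x,y$ with

$$g_{i+2}\preceq x\preceq h_i,\qquad g_i\preceq y\preceq h_{i+2}.$$

These gates are comparable. If $x\preceq y$, then $x\in[g_{i+2},h_{i+2}]$. If $y\preceq x$, then $y\in[g_i,h_i]$. In either case the hull of a phase reaches another seam, which is impossible. The arrows therefore form no cycle, and we may choose $i$ with no outgoing arrow.

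For $j=i\pm1$, let $x_j$ be the last pending gate on seam $j$ that precedes $h_i$, if there is one. No pending gate on seam $i$ precedes $x_j$, since that would put $x_j$ in $[g_i,h_i]$. None on seam $2j-i$ precedes it, since that would give an outgoing arrow from $i$. By the crossing fact, $x_j$ has no pending predecessor on any seam other than $j$.

The earlier of $x_j$ and $h_j$ is thus ready. Since $h_j$ is not ready, $x_j$ is. After advancing $x_{i-1}$ and $x_{i+1}$, the gate $h_i$ is either ready or already executed. ∎

**Algorithm 1: Seam scheduling**

1. Compute the phases and choose the offset that minimizes $6K+R$.
2. While a seam gate is pending, advance a ready $h_j$ if one exists. Otherwise apply Lemma 3.
3. Stop once on each region and run its remaining gates.

**Theorem 1.** *Algorithm 1 schedules every nearest-neighbor circuit with no swaps and at most $7Z$ stops, in time $O(NG)$.*

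*Proof.* Charge each iteration to a phase that it completes. A primary phase is charged at most three advances, and any other phase at most one. There are at most $K+2(K/2)=2K$ advances, and hence at most $6K+R$ stops.

Every qubit is used, so $N\le LZ$. By Lemma 1, the average of $6K+R$ over the $L$ offsets is at most

$$\frac{6(L-1)Z}{L}+1+\frac{N-1}{L}<7Z+1.$$

The minimum is an integer, so it is at most $7Z$.

For the running time, tabulate each gate's last predecessor and first successor on every bond. A forward pass and a backward pass do this in $O(NG)$ time. Testing $\preceq$ then takes constant time, and testing whether a run is short takes $O(N)$. Readiness depends only on the two adjacent seams. Each of the at most $G$ iterations therefore takes $O(N)$ time, plus the time to output its gates. ∎

By Section 3.2, TILT thus needs at most $7(s+Q)$ stops for any nearest-neighbor circuit that a QCCD can run with $s$ departures and $Q$ traps of capacity $L$.

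### 4.2 Approaching the Optimum

**Theorem 2.** *For a nearest-neighbor circuit and $0<\varepsilon\le1$, one can compute:*

*(a) a schedule with at most $(1+\varepsilon)\mathrm{OPT}$ stops, in time $G^{O(L/\varepsilon)}$;*

*(b) a schedule $S$ with $P_k(S)\ge\max_{S'}P_{(1+\varepsilon)k}(S')$, using $G^{O(L\varepsilon^{-2}\log G)}$ arithmetic operations and evaluations of the $f_g$.*

Part (b) says that $S$ matches the best schedule on hardware with only slightly more heating. We use the shifting technique of Baker [3] and Hochbaum and Maass [4]. The difficulty is to join local solutions without creating cyclic dependencies.

**Local Schedules.** Fix $W\ge L$ and an offset modulo $W$, and call the bonds at that offset *cuts*. A window contains at most one cut. A *strip* consists of the bonds from one cut to the next, or to an end of the tape, inclusive. Each cut belongs to two strips.

A *local schedule* runs the gates of one strip consistently with $\preceq$. We require that the cut gates in each stop form a run that is short in the full circuit. A local stop has weight 4 if it runs a cut gate, and weight 1 otherwise.

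**Lemma 4.** *Local schedules for all strips, of total weight $w$, can be joined into a schedule with at most $w$ stops.*

*Proof.* The two local schedules at a cut partition its gates into, say, $\ell$ and $r$ short runs. Their common refinement has at most $\ell+r$ short runs, which we call *pieces*.

Suppose that a local stop $B$ contains $q$ pieces, the $t$-th running from $u_t$ to $v_t$. Split $B$ into

$$A_0,\ H_1,\ A_1,\ \dots,\ H_q,\ A_q.$$

Here $H_t=B\cap[u_t,v_t]$. The set $A_{t-1}$ holds the predecessors of $v_t$ in $B\setminus H_t$ that have not yet been listed, and $A_q$ holds the remainder.

The prefix ending at $H_t$ is $\{x\in B:x\preceq v_t\}$. The prefix ending at $A_{t-1}$ is that set with all $x\succeq u_t$ removed. Both are closed under predecessors in $B$, so the splitting respects $\preceq$. No $A_t$ contains a cut gate.

For each piece, merge its two sets $H_t$, one from each strip, into a single stop. Their union lies in the hull of the piece and so fits in a window. Adjacent strips list their shared stops in the same order, and other pairs of strips share none. Adding one strip at a time, we can therefore interleave all the lists while preserving each. Any two gates that share a qubit belong to a common strip, so the result is a schedule.

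A local stop with $q$ pieces yields $q+1$ sets $A_t$. Each piece belongs to two local stops and yields one merged stop. The total is the number of local stops plus three times the number of pieces, which is at most $w$. ∎

*Proof of Theorem 2.* Take $T$ stops of a schedule, of which $s$ cover a cut. Their restrictions to the strips are valid local stops. A stop covering a cut contributes weight at most 8, and any other stop at most 1. The total is at most $T+7s$. Averaged over the offsets, $s\le LT/W$.

(a) Set $W=\lceil7L/\varepsilon\rceil$. For some offset, the optimum restricts to local schedules of weight at most $(1+\varepsilon)\mathrm{OPT}$. The executed part of a strip is determined by one count per bond. A minimum-weight local schedule is thus a shortest path among at most $(G+1)^{W+1}$ states. We try every offset and apply Lemma 4.

(b) Put $\eta=\varepsilon/7$, so that $(1+\eta)^3\le1+\varepsilon$, and put $k'=(1+\varepsilon)k$. Let $S^*$ maximize $P_{k'}$. We may assume that it has no empty stops.

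Define $\mu_0=0$, $\mu_j=(1+\eta)^{j-1}$ for $j\ge1$, and $T_j=\lceil\mu_{j+1}\rceil$. Give a stop of $S^*$ the *tag* $j$ if the number of preceding moves lies in $[\mu_j,\mu_{j+1})$. Then $J=O(\varepsilon^{-1}\log G)$ tags suffice, and at most $T_j$ stops have tag at most $j$. Let $s_j$ of these cover a cut.

Set $W=\lceil7LJ/\eta\rceil$. For some offset, $\sum_j s_j/T_j\le JL/W\le\eta/7$. The restrictions of $S^*$ then satisfy three conditions:

1. Tags never decrease along a local schedule.
2. Each cut gate has the same tag in both of its strips.
3. For every $j$, the stops with tag at most $j$ weigh at most $(1+\eta)T_j$ in total.

Over all offsets and all tagged local schedules satisfying these conditions, maximize

$$\prod_g f_g\bigl(k'\mu_{\mathrm{tag}(g)}\bigr).$$

The maximum is at least $P_{k'}(S^*)$. A dynamic program finds it by processing strips from left to right, one stop at a time, counting each cut gate in its left strip. A state records the current strip, its executed gates, the current tag, the tag boundaries on its two cuts, and the weight spent on each tag. There are $G^{O(W+J)}$ states.

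Apply Lemma 4 and stably sort the stops by tag. Conditions 1 and 2 make this valid, and the count in Lemma 4 holds for each tag separately. A gate with tag $j$ therefore has $m_g\le(1+\eta)T_j-1$. For $j=0$ this forces $m_g=0$. For $j\ge1$ it gives

$$m_g\le(1+\eta)^2\mu_j+\eta\le(1+\varepsilon)\mu_j.$$

Hence $km_g\le k'\mu_{\mathrm{tag}(g)}$ for every gate, and the claim follows by monotonicity. ∎

### 4.3 Arbitrary Routed Circuits

With longer gates, a dependency can jump over a seam. SEAM then assigns a window to every gate before ordering the stops.

We use the following theorem of Kleinberg and Tardos [5]. Given a weighted graph and a nonnegative cost for each vertex–label pair, consider the total assignment cost of a labeling plus the weight of the edges whose ends have different labels. This objective can be minimized within a factor 2 in polynomial time.

**Algorithm 2: General scheduling**

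1. Take the gates as vertices and the windows as labels. For each qubit, add a unit edge between each two consecutive gates on it.
2. Give a label cost 0 if its window contains the gate, and cost $4G+1$ otherwise. Apply [5].
3. While gates remain, choose a pending gate with no other pending predecessor. Stop at its label, and run gates with that label until none is executable.

**Theorem 3.** *Algorithm 2 uses at most $2L\cdot\mathrm{OPT}$ stops on every routed circuit.*

*Proof.* There are fewer than $2G$ edges, so every gate receives a window that contains it.

A *segment* is a maximal sequence of consecutive gates on one qubit with the same label. If $n$ qubits are used, a labeling of cost $C$ has $n+C$ segments. Labeling the gates by their windows in an optimal schedule gives at most $L\cdot\mathrm{OPT}$ segments, since each stop begins at most one per qubit. Our labeling thus has at most $n+2(L\cdot\mathrm{OPT}-n)$ segments.

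The gate chosen in step 3 begins a segment. Otherwise, the preceding gates on both of its qubits would have its label, and it would have run in the same stop as the later of them. There are therefore no more stops than segments. ∎

Algorithm 2 can follow the swap insertion of either LinQ or BOSS. Keeping the shorter of the old and new schedules adds this guarantee without ever adding a move.

## 5. Evaluation

We evaluate the QFT analytically. Its standard circuit has a Hadamard gate $H_j$ on each qubit and, for each $i<j$, a controlled phase that must run after $H_i$ and before $H_j$. At two CNOTs per phase, $N=64$ gives the 4032 two-qubit gates of [1]. Output order is tracked in software.

**Theorem 4.** *Let $N>L$. Every compilation of this circuit needs more than $2N(N-L)/L^2+1$ stops. If $L$ is even and $L/2$ divides $N$, then $\binom{2N/L}{2}=2N^2/L^2-N/L$ stops suffice.*

The construction is a block version of the linear QFT of Fowler, Devitt, and Hollenberg [6]. BOSS also transports half a head of qubits at a time [2]. The lower bound counts work per stop, in the style of Hong and Kung [7].

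*Proof.* Divide the qubits into $n=2N/L$ consecutive blocks of size $L/2$. For $I=1,\dots,n-1$, carry block $I$ past blocks $J=I+1,\dots,n$ in turn. At the stop covering $I$ and $J$:

1. If this is the first stop, run the internal gates of block 1.
2. Run all phases between blocks $I$ and $J$.
3. If $J=I+1$, run the internal gates of block $J$.
4. Exchange the blocks with $L/2$ swaps.

Each block meets the earlier blocks in order, runs its internal gates, and then meets the later blocks in order. The schedule is thus valid and has $\binom n2$ stops.

For the lower bound, take an execution with $T$ stops on the ideal machine. Suppose that a stop holds $x$ qubits whose Hadamards ran earlier, $y$ whose Hadamards run later, and $z$ whose Hadamards run now, with $x+y+z=L$. No phase can join two qubits of the first kind or two of the second. The number of pairs served is at most

$$xy+z(L-z)+\binom z2=\frac{L^2}{4}+\frac{z(L-1)}2-\frac{z^2+(x-y)^2}{4}.$$

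The first stop has $x=0$ and the last has $y=0$, so each has $z^2+(x-y)^2\ge L^2/2$. The sum of this quantity over all stops strictly exceeds $L^2$. Equality would require $z=L/2$ at both ends and $z=0$ elsewhere, which means $N=L$. Since the values of $z$ sum to $N$,

$$\binom N2<\frac{TL^2}{4}+\frac{N(L-1)}2-\frac{L^2}{4}.$$

Rearranging gives the bound. ∎

**Table 1. Tape moves for the 64-qubit QFT.**

| Head size | LinQ [1] | This work | Lower bound | Reduction |
|---|---|---|---|---|
| 16 | 162 | **27** | 25 | 6.0× |
| 32 | 69 | **5** | 5 | 13.8× |

For head size 32, BOSS reports an 88.4% reduction relative to LinQ [2]. Applied to the published count of 69, this is 8 moves, against our optimal 5. For head size 16, no compiler that keeps these gates can beat our schedule by more than two moves, even if it reorders the commuting phases.

The first block exchange can be absorbed into the initial mapping, and the last can be omitted. Our two schedules then use 208 and 64 swaps. We make no numerical claim about their success rates.

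## 6. Scaling with Head Size

The guarantee of Theorem 3 is independent of tape length but grows with the head. We show that some polynomial growth is necessary.

**Theorem 5.** *There is an absolute constant $\delta>0$ such that, for every fixed $L\ge6$, approximating $\mathrm{OPT}$ on routed circuits within $L^\delta$ is NP-hard.*

We amplify a constant gap by a product, as Jiang and Li [8] did for common supersequences. The additional constraint here is that only $O(L)$ independent dependency chains can pass any point of the tape.

**Chain Systems.** A *chain system* is a partial order on items that is generated by a given family of chains. Each item has a positive integer *letter*. An item is either *paid* and lies on exactly one chain, or *free* and lies on exactly two. The *range* of a chain is the smallest interval containing its letters. The *ply* is the largest number of ranges containing one letter.

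A *batching* partitions the paid items into a sequence of single-letter batches, such that $x\prec y$ puts $x$ in an earlier batch than $y$. Let $\beta$ be the minimum number of batches.

**Lemma 5.** *Consider a sequence of steps, each marked with at most one letter. Suppose that each paid item $x$ has an interval $I_x$ containing at least $D$ steps marked with its letter, and that $x\prec y$ puts $I_x$ wholly before $I_y$. Then there are at least $D\beta$ steps.*

*Proof.* Keep every $D$-th step of each letter. Each $I_x$ contains a kept step with the letter of $x$. Assigning $x$ to such a step gives a batching. ∎

**Base System.** Take a cubic graph on vertices $1,\dots,\nu$, whose minimum vertex cover has size $\mathrm{vc}$. Create a letter $V_v$ for each vertex. For each edge $e=\{u,v\}$, create four consecutive letters $P_{ue},Q_{ue},P_{ve},Q_{ve}$. The system $X_1$ has the following chains.

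- Chains $A$ and $B$ share free items $z_0,\dots,z_\nu$, whose letters are arbitrary. The paid items between $z_{v-1}$ and $z_v$ form *row* $v$. In this row, $A$ has $V_v$ followed by the three $P_{ve}$, and $B$ has the three $Q_{ve}$ followed by $V_v$.
- For $e=\{u,v\}$ with $u<v$, chain $C_e$ has paid items $P_{ve},Q_{ve},P_{ue},Q_{ue}$, in that order, between two free items of letter $P_{ue}$. The first free item also lies on $A$ before $z_0$, and the second lies on $A$ after $z_\nu$.

The ply is at most 3, and $A$ contains a least and a greatest item of the system. Each of the $7\nu$ letters has exactly two paid items.

**Lemma 6.** $\beta(X_1)=10\nu+\mathrm{vc}$.

*Proof.* Call a letter *merged* if its two paid items share a batch. The number of batches is $7\nu$ plus the number of unmerged letters. Let $U$ be the set of vertices $v$ with $V_v$ unmerged.

Consider the four letters of $e=\{u,v\}$. Letters from both rows cannot be merged, because $C_e$ reverses the order of the rows. If $P_{we}$ and $Q_{we}$ are both merged, then $w\in U$, since otherwise the batches would satisfy $Q_{we}<V_w<P_{we}<Q_{we}$.

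Each of the $3\nu/2$ edges therefore has at least two unmerged letters, and at least three if $U$ does not cover it. The size of $U$ plus the number of uncovered edges is at least $\mathrm{vc}$. This proves the lower bound.

Conversely, let $U$ be a minimum cover, and process the rows in order. For $v\notin U$, run the $Q$ items, the merged $V_v$, and the $P$ items. For $v\in U$, run the items of $A$ and then those of $B$. For each edge $e$, choose an endpoint $w\in U$ and merge both $P_{we}$ and $Q_{we}$. Place the other two paid items of $C_e$ at the very beginning or end, as that chain requires. Exactly $3\nu+\mathrm{vc}$ letters are unmerged. ∎

**Amplification.** Obtain $X_{r+1}$ from $X_r$ as follows. Expand each letter into a consecutive block holding a copy of the alphabet of $X_1$. Replace each paid item by a copy of $X_1$ on its block, splicing the copy's chain $A$ into the item's chain. Give each old free item any letter in its block.

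Each letter of $X_r$ has $2^r$ paid items. Each copy adds at most two ranges over any new letter, namely those of $B$ and one $C_e$. By induction, $X_r$ has ply at most $2^{r+1}-1$.

Running the copies from one batch in lockstep gives $\beta(X_{r+1})\le\beta(X_r)\beta(X_1)$. For the reverse inequality, take a batching of $X_{r+1}$ and mark each batch by its old letter. Let $I_x$ extend from the first to the last batch of the copy replacing $x$. Since $A$ contains the least and greatest items, $x\prec y$ puts $I_x$ before $I_y$. Lemma 5 applies with $D=\beta(X_1)$. Hence

$$\beta(X_r)=(10\nu+\mathrm{vc})^r. \tag{1}$$

**Placement on the Tape.** Suppose that a system has ply $s\le\lfloor L/2\rfloor$, and put $d=\lceil L/2\rceil$. Ranges are intervals, so we can color the chains with $0,\dots,s-1$ such that intersecting ranges have different colors.

Write $q(\sigma,t)=1+\sigma+td$. A chain with color $\sigma$ and range $[a,b]$ owns the qubits $q(\sigma,t)$ for $3a-1\le t\le3b+1$. Different chains own disjoint sets. Fix $D\ge2$, take the items in a linear extension, and output gates as follows.

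- A paid item of letter $a$ becomes $D$ gates joining $q(\sigma,3a)$ alternately to $q(\sigma,3a-1)$ and $q(\sigma,3a+1)$.
- A free item of letter $a$, on chains of colors $\sigma$ and $\sigma'$, becomes one gate joining $q(\sigma,3a)$ and $q(\sigma',3a)$.
- Consecutive items of a chain, with letters $a$ and $b$, are linked by a path of gates from $q(\sigma,3a)$ to $q(\sigma,3b)$ in unit steps of $t$.

The circuit is routed. The gates of each chain are totally ordered, and these orders generate all dependencies. Let $E$ count the gates outside paid items, which does not depend on $D$. We claim that

$$(D-1)\beta\le\mathrm{OPT}\le D\beta+E. \tag{2}$$

For the upper bound, corresponding gates of the items in one batch lie within $s+d\le L$ consecutive positions. Each batch therefore takes $D$ stops, and each remaining gate takes at most one.

For the lower bound, consecutive gates of a paid item span $2d+1>L$ positions, so the item uses $D$ distinct stops. No window contains paid gates of two letters, because their central qubits are at least $3d-s+1>L$ apart. Mark each stop by the letter of its paid gates. Let $I_x$ extend from the first to the $(D-1)$-th stop of item $x$, and apply Lemma 5.

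*Proof of Theorem 5.* Vertex cover on cubic graphs is APX-hard [9]. In gap form, there is a constant $\gamma>1$ such that distinguishing $\mathrm{vc}\le t$ from $\mathrm{vc}>\gamma t$ is NP-hard. Since $\mathrm{vc}\ge\nu/2$, we may assume $t\ge\nu/2$. By Lemma 6, the gap in $\beta(X_1)$ is then at least $\gamma_0=(20+\gamma)/21>1$.

Choose the largest $r$ with $2^{r+1}-1\le\lfloor L/2\rfloor$. Then $r\ge1$ and $L<2^{r+3}\le16^r$. Place $X_r$ on the tape, choosing $D=O(E)$ so that $(D-1)/(D+E)\ge\gamma_0^{-1/2}$. The circuit has polynomial size for fixed $L$. By (1) and (2), the gap in $\mathrm{OPT}$ is at least $\gamma_0^{r/2}>L^\delta$, where $\delta=\tfrac12\log_{16}\gamma_0$. ∎

## 7. Related Work

LinQ [1] and BOSS [2] are the closest earlier works. BOSS bounds the moves between consecutive blocks by $2N/L$, but does not compare its total with an optimum. An earlier integer-programming scheduler [10] does not scale to large circuits. Morse et al. [11] optimize circuit partitions by enumerating candidate blocks on a small number of qubits.

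Tape scheduling is a geometric case of the loading time scheduling problem of Bhatia, Khuller, and Naor [12]. Their approximation ratio is the number of machines, which here is $N-L+1$. Our ratios do not depend on $N$. Agrawal et al. [13] obtain constant-factor cache schedules for streaming pipelines by partitioning a line, which is close in spirit to Section 4.1. Their dependencies flow in one direction and their cache is enlarged, whereas our dependencies flow both ways and the head keeps its size.

## 8. Conclusion

Nearest-neighbor circuits on TILT admit a fast 7-approximation against ideal transport, and a polynomial-time approximation scheme for each fixed head size. For general routed circuits, the best polynomial-time ratio lies between $L^\delta$ and $2L$ unless P = NP. The standard QFT needs $(2+o(1))N^2/L^2$ stops as $N/L$ grows, for even $L$.

These results have limits. The schemes of Theorem 2 have large exponents, so Algorithms 1 and 2 are the ones suited to implementation. We have not optimized swap insertion for general circuits or considered gate resynthesis, and we report no simulations. The exact exponent of $L$ and the complexity of exact nearest-neighbor scheduling remain open.
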